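\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{theoA}{Theorem A}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\bH}{\overline{\mathcal{H}}}
\newcommand{\p}{\partial}

\begin{document}

\title{The Space of K\"ahler metrics and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and Main results}

Calabi and Chen \cite{CC} proved that the space of K\"ahler potentials, with
Mabuchi's $L^2$ metric, has non-positive curvature in the sense of Alexandrov.
This paper gives a short proof of their theorem. We study the map that sends
the end point of an approximate geodesic to its initial velocity. Its
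differential preserves positivity, constants and integrals. It is therefore an
averaging operator, and averaging does not increase $L^2$ norms. The theorem
then follows from the parallelogram law. The argument needs no connection, no
curvature formula and no second variation of energy.

\subsection{The comparison inequality}

Let $(V,\omega_0)$ be a closed K\"ahler manifold of dimension $n$, and put
\[
 \cH=\{\varphi\in C^\infty(V):\
 \omega_\varphi=\omega_0+\sqrt{-1}\,\p\bar\p\varphi>0\}.
\]
The norm of a tangent vector $f\in T_\varphi\cH=C^\infty(V)$ is given
by\footnote{Normalizing the volume multiplies all distances by one constant,
which does not affect the theorems.}
\[
 \|f\|_\varphi^2=\int_V f^2\,d\mu_\varphi,\qquad
 d\mu_\varphi=\omega_\varphi^n\Big/\int_V\omega_0^n .
\]
The distance $d(\varphi,\psi)$ is the infimum of the lengths of smooth curves
in $\cH$ from $\varphi$ to $\psi$. Chen \cite{Chen} showed that $d$ is a
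metric and that any two points are joined by a $C^{1,1}$ geodesic. This
geodesic need not be smooth \cite{LV}, so distances to its points are taken in
the metric completion $\bH$ (see Section 2.1).

\begin{theo}[Calabi--Chen]\label{main}
Let $B,C\in\cH$ and $0\le\lambda\le1$. There is exactly one point
$P_\lambda\in\bH$ with
\begin{equation}\label{interp}
 d(B,P_\lambda)=\lambda\, d(B,C),\qquad d(P_\lambda,C)=(1-\lambda)\,d(B,C),
\end{equation}
namely the point at time $\lambda$ on the $C^{1,1}$ geodesic from $B$ to $C$.
For every $A\in\bH$,
\begin{equation}\label{npc}
 d(A,P_\lambda)^2\le(1-\lambda)\,d(A,B)^2+\lambda\, d(A,C)^2
 -\lambda(1-\lambda)\,d(B,C)^2 .
\end{equation}
\end{theo}

The proof in \cite{CC} starts from the expression of the curvature of $\cH$ by
Poisson brackets \cite{Ma,Se,Do}. It deduces that the length of a Jacobi field
is convex along an approximate geodesic, and inserts this in the second
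variation of energy. The error terms are controlled by a uniform upper bound on
the second derivative of a family of approximate geodesics with respect to its
parameter.

Other proofs have appeared since. For polarized manifolds, Chen and Sun
\cite{CS} obtained the theorem by quantization. Chen and Cheng
\cite[Section 5]{ChCh} extended the Jacobi field computation to $L^p$ norms,
and Lempert \cite{Le} extended it to invariant convex Lagrangians. Building on
\cite{ChCh}, Darvas and Lu \cite{DL} proved $L^p$ versions of (\ref{npc}) by
comparing distances in $\cH$ with distances in a tangent space, where the
classical uniform convexity inequalities apply. Theirs is the proof closest to
ours.

\subsection{The initial velocity map}

Fix $P\in\cH$ and $\epsilon>0$. For $\varphi\in\cH$, let
$L_{P,\epsilon}(\varphi)\in T_P\cH$ be the initial velocity of the
$\epsilon$-geodesic from $P$ to $\varphi$ (see Definition \ref{epsgeo}).

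\begin{theo}\label{contr}
For all $\varphi_0,\varphi_1\in\cH$,
\[
 \|L_{P,\epsilon}(\varphi_1)-L_{P,\epsilon}(\varphi_0)\|_P\le
 d(\varphi_0,\varphi_1).
\]
\end{theo}

Deducing (\ref{npc}) from an inequality of this kind is classical for
Cartan--Hadamard manifolds and for positive matrices (see \cite{Bh}), and it is
also the plan of \cite{DL}. Our contribution is the proof of Theorem
\ref{contr} by averaging, which replaces the whole curvature computation. We
also pass to (\ref{npc}) by a midpoint argument along one smooth curve, so that
a $C^0$ bound is enough to let $\epsilon\to0$. The principle that a map
preserving order and integrals is a contraction is due in its nonlinear form to
Crandall and Tartar \cite{CT}. In K\"ahler geometry, Berman, Darvas and Lu
\cite[Proposition 5.1]{BDL} used order and the functional $I$ below to prove
that the $L^1$ distance is convex.

Apart from linear elliptic theory, we quote only one result: the existence of
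$\epsilon$-geodesics for each fixed $\epsilon>0$ (Theorem A). This is the
construction by which the geodesic in Theorem \ref{main} is obtained, and all
the proofs above use it too. We do not use Chen's derivative estimates uniform
in $\epsilon$. Nor do we use his theorem that geodesics minimize length.

\section{Non-positive curvature of $\cH$}

\subsection{The metric and the functional $I$}

The set $\cH$ is convex and each $\mu_\varphi$ is a probability measure.
Joining two potentials by a straight segment therefore gives
\begin{equation}\label{sup}
 d(\varphi,\psi)\le\sup_V|\varphi-\psi| .
\end{equation}
Thus a uniform limit of elements of $\cH$ determines a point of $\bH$, and
distances to it are the limits of the distances to its approximants.

Write $\Delta_\varphi f=g^{\alpha\bar\beta}f_{\alpha\bar\beta}$ and
$|\p f|^2_\varphi=g^{\alpha\bar\beta}f_\alpha f_{\bar\beta}$, where $g$ is the
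metric of $\omega_\varphi$. The derivative of $d\mu_\varphi$ in the direction
$f$ is $(\Delta_\varphi f)\,d\mu_\varphi$. Since $\Delta_\varphi$ is symmetric,
the one-form $f\mapsto\int_Vf\,d\mu_\varphi$ on $\cH$ is closed. Its primitive
is the well-known Aubin--Mabuchi functional $I:\cH\to\mathbb R$, so that
\begin{equation}\label{dI}
 dI_\varphi(f)=\int_Vf\,d\mu_\varphi .
\end{equation}

\subsection{Approximate geodesics}

We regard a curve $u(t)$, $0\le t\le1$, as a function on $V\times[0,1]$, and
denote $\p/\p t$ by a dot.

\begin{defi}[\cite{Chen}]\label{epsgeo}
Let $\epsilon>0$. A smooth curve $u:[0,1]\to\cH$ is an
\emph{$\epsilon$-geodesic} if
\begin{equation}\label{geo}
 \bigl(\ddot u-|\p\dot u|_u^2\bigr)\,d\mu_u=\epsilon\,d\mu_0 .
\end{equation}
\end{defi}

In particular $\ddot u>0$. Following Semmes \cite{Se} and Donaldson \cite{Do},
one takes a Schur complement to rewrite the definition as a non-degenerate
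Monge--Amp\`ere equation:
\[
 G(u):=\begin{pmatrix}
 (g_0)_{\alpha\bar\beta}+u_{\alpha\bar\beta}&\dot u_\alpha\\
 \dot u_{\bar\beta}&\ddot u\end{pmatrix}>0,\qquad
 \det G(u)=\epsilon\det g_0 .
\]

\begin{theoA}[{Chen \cite{Chen}; see also \cite{Bo} and
\cite[Theorem 4.2]{Le}}]
For every $\epsilon>0$, any two points of $\cH$ are joined by an
$\epsilon$-geodesic.
\end{theoA}

When $G(u)>0$, the linearization of $\log\det G$ at $u$ is
\[
 \Box_uY=\operatorname{tr}\left[G(u)^{-1}
 \begin{pmatrix}Y_{\alpha\bar\beta}&\dot Y_\alpha\\
 \dot Y_{\bar\beta}&\ddot Y\end{pmatrix}\right].
\]
This is an elliptic operator on $V\times[0,1]$ with no term of order zero. It
therefore obeys the maximum principle. For smooth $u$ its Dirichlet problem is
uniquely solvable, both in $C^{2,\gamma}$ ($0<\gamma<1$) and in $C^\infty$
\cite[Chapters 3 and 6]{GT}.

The next two lemmas are standard and go back to \cite{Chen}. We include their
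proofs.

\begin{lem}\label{basic}
The $\epsilon$-geodesic $u^\epsilon$ from $B\in\cH$ to $C\in\cH$ is unique.
Moreover:
\begin{enumerate}
\item For fixed $\epsilon$, it depends smoothly on $B$ and $C$, as an element
of $C^{2,\gamma}(V\times[0,1])$. Its derivative $Y$ along any variation of the
end points satisfies $\Box_{u^\epsilon}Y=0$.
\item For fixed $B$ and $C$, the functions $u^\epsilon$, $0<\epsilon\le1$, are
uniformly bounded, and they converge uniformly as $\epsilon\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $v$ and $w$ have the same boundary values, that $G(v),G(w)>0$, and
that $\det G(v)\ge\det G(w)$. Then
\[
 \Bigl(\int_0^1\Box_{w+r(v-w)}\,dr\Bigr)(v-w)
 =\log\frac{\det G(v)}{\det G(w)}\ge0,
\]
so $v\le w$ by the maximum principle. This comparison gives uniqueness.

Part 1 follows from uniqueness and the inverse function theorem, applied on
$C^{2,\gamma}$ to the map
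$v\mapsto\bigl(\log(\det G(v)/\det g_0),\,v(0),\,v(1)\bigr)$. Its differential
at $u^\epsilon$ is the isomorphism
$Y\mapsto(\Box_{u^\epsilon}Y,\,Y(0),\,Y(1))$.

For part 2, comparison and convexity in $t$ give
$u^1\le u^\epsilon\le(1-t)B+tC$. Next let $0<\delta<\epsilon\le1$, and put
$\theta=\epsilon^{1/(n+1)}$ and $v=(1-\theta)u^\delta+\theta u^1$. Then
$G(v)\ge\theta\, G(u^1)$, so $\det G(v)\ge\epsilon\det g_0$. By comparison
$v\le u^\epsilon\le u^\delta$. Hence
$0\le u^\delta-u^\epsilon\le\theta(u^\delta-u^1)$, and the right side tends to
zero uniformly with $\epsilon$.
\end{proof}

The limit $u^0=\lim_{\epsilon\to0}u^\epsilon$ is, by its construction in
\cite{Chen}, the $C^{1,1}$ geodesic from $B$ to $C$. Its regularity plays no
role below.

\begin{lem}
Every $\epsilon$-geodesic $u$ satisfies
\begin{equation}\label{mean}
 \int_V\dot u(0)\,d\mu_{u(0)}=I(u(1))-I(u(0))-\frac\epsilon2,
\end{equation}
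and, for each $t\in[0,1]$,
\begin{equation}\label{speed}
 d(u(0),u(1))^2\le\|\dot u(t)\|_{u(t)}^2
 +\epsilon\int_V\bigl(u(0)+u(1)-2u(t)\bigr)\,d\mu_0 .
\end{equation}
\end{lem}

\begin{proof}
For $k=1,2$, an integration by parts and (\ref{geo}) give
\[
 \frac d{dt}\int_V\dot u^k\,d\mu_u
 =\int_V\bigl(k\dot u^{k-1}\ddot u+\dot u^k\Delta_u\dot u\bigr)\,d\mu_u
 =k\epsilon\int_V\dot u^{k-1}\,d\mu_0 .
\]
For $k=1$ this says that $\frac{d^2}{dt^2}I(u)=\epsilon$, which gives
(\ref{mean}). For $k=2$ it says that
$\|\dot u\|_u^2-2\epsilon\int_Vu\,d\mu_0$ is independent of $t$. Hence
\[
 d(u(0),u(1))^2\le\int_0^1\|\dot u(r)\|^2_{u(r)}\,dr
 =\|\dot u(t)\|^2_{u(t)}
 +2\epsilon\int_V\Bigl(\int_0^1u(r)\,dr-u(t)\Bigr)d\mu_0 .
\]
By convexity $2\int_0^1u(r)\,dr\le u(0)+u(1)$, and (\ref{speed}) follows.
\end{proof}

\subsection{The initial velocity map does not increase distance}

\begin{proof}[Proof of Theorem \ref{contr}]
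Write $L=L_{P,\epsilon}$. Let $\varphi\in\cH$ and let $u$ be the
$\epsilon$-geodesic from $P$ to $\varphi$, so that $L(\varphi)=\dot u(0)$. By
Lemma \ref{basic}, the differential of $L$ at $\varphi$ is the linear operator
$T$ on $C^\infty(V)$ given by
\[
 Tf=\dot Y(0),\qquad\text{where}\quad \Box_uY=0,\quad Y(0)=0,\quad Y(1)=f .
\]
It has three properties.
\begin{enumerate}
\item[(a)] \emph{If $f\ge0$, then $Tf\ge0$.} Indeed, $Y\ge0$ by the maximum
principle, and $Y(0)=0$.
\item[(b)] $T1=1$. Indeed, for $f=1$ the solution is $Y=t$.
\item[(c)] $\int_VTf\,d\mu_P=\int_Vf\,d\mu_\varphi$. Indeed, (\ref{mean}) reads
$\int_VL(\varphi)\,d\mu_P=I(\varphi)-I(P)-\epsilon/2$. Differentiate this in
the direction $f$ and use (\ref{dI}).
\end{enumerate}
By (a) and (b), for every constant $c$,
\[
 0\le T\bigl((f-c)^2\bigr)=T(f^2)-2c\,Tf+c^2 .
\]
Evaluating at $x\in V$ with $c=Tf(x)$ shows that $(Tf)^2\le T(f^2)$. Then (c)
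gives
\[
 \|Tf\|_P^2\le\int_VT(f^2)\,d\mu_P=\int_Vf^2\,d\mu_\varphi=\|f\|_\varphi^2 .
\]
So for any smooth curve $\varphi(s)$ in $\cH$ from $\varphi_0$ to $\varphi_1$,
\[
 \|L(\varphi_1)-L(\varphi_0)\|_P
 \le\int_0^1\Bigl\|\frac d{ds}L(\varphi(s))\Bigr\|_P\,ds
 \le\int_0^1\|\varphi'(s)\|_{\varphi(s)}\,ds .
\]
Taking the infimum over such curves proves the theorem.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
\emph{Step 1: the inequality.} Let $A\in\cH$, let $0<\epsilon\le1$, and let
$u=u^\epsilon$ be the $\epsilon$-geodesic from $B$ to $C$. By Lemma
\ref{basic} there is a constant $M$, independent of $\epsilon$, with
$|A|\le M$ and $|u|\le M$. Put
\[
 l=d(B,C),\qquad F(t)=d(A,u(t))^2 .
\]
The function $F$ is continuous by (\ref{sup}).

Fix $t$ and $h>0$ with $[t-h,t+h]\subset[0,1]$, and put
\[
 P=u(t),\qquad L=L_{P,\,h^2\epsilon},\qquad a=L(A).
\]
By (\ref{geo}), the two curves $r\mapsto u(t\pm hr)$, $0\le r\le1$, are
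$h^2\epsilon$-geodesics starting at $P$. Thus $L(u(t\pm h))=\pm h\dot u(t)$.
Theorem \ref{contr} and the parallelogram law give
\[
 F(t+h)+F(t-h)\ge\|a-h\dot u(t)\|_P^2+\|a+h\dot u(t)\|_P^2
 =2\|a\|_P^2+2h^2\|\dot u(t)\|_P^2 .
\]
Apply (\ref{speed}) at time $0$ to the $h^2\epsilon$-geodesic from $P$ to $A$,
and at time $t$ to $u$. This gives
\[
 \|a\|_P^2\ge F(t)-2Mh^2\epsilon,\qquad
 \|\dot u(t)\|_P^2\ge l^2-4M\epsilon .
\]
Consequently
\[
 F(t+h)+F(t-h)-2F(t)\ge2h^2\,(l^2-6M\epsilon).
\]
So the continuous function $F(t)-(l^2-6M\epsilon)t^2$ is midpoint convex, and
hence convex, on $[0,1]$. In particular
\[
 d(A,u^\epsilon(\lambda))^2\le(1-\lambda)\,d(A,B)^2+\lambda\,d(A,C)^2
 -\lambda(1-\lambda)(l^2-6M\epsilon).
\]
Let $\epsilon\to0$. By Lemma \ref{basic} and (\ref{sup}),
$u^\epsilon(\lambda)$ converges in $\bH$ to $P_\lambda:=u^0(\lambda)$. This
proves (\ref{npc}) for $A\in\cH$, and by continuity for $A\in\bH$.

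\medskip
\emph{Step 2: the interpolation point.} Taking $A=B$ and $A=C$ in (\ref{npc})
gives $d(B,P_\lambda)\le\lambda l$ and $d(P_\lambda,C)\le(1-\lambda)l$. By the
triangle inequality both are equalities, so $P_\lambda$ satisfies
(\ref{interp}). If $Q\in\bH$ also satisfies (\ref{interp}), then taking $A=Q$
gives
\[
 d(Q,P_\lambda)^2\le
 \bigl((1-\lambda)\lambda^2+\lambda(1-\lambda)^2-\lambda(1-\lambda)\bigr)\,l^2=0 .
\]
Hence $Q=P_\lambda$.
\end{proof}

\section{Further corollaries and remarks}

As in \cite[Theorem 1.2]{CC}, it follows that a length minimizing sequence of
curves converges to the geodesic.

\begin{cor}
Let $c_i:[0,1]\to\cH$ be curves from $B$ to $C$, parametrized proportionally to
arc length, whose lengths $l_i$ tend to $l=d(B,C)$. Then
$d(c_i(\lambda),P_\lambda)\to0$ uniformly in $\lambda$.
\end{cor}

\begin{proof}
We have $d(c_i(\lambda),B)\le\lambda l_i$ and
$d(c_i(\lambda),C)\le(1-\lambda)l_i$. With $A=c_i(\lambda)$, inequality
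(\ref{npc}) gives
$d(c_i(\lambda),P_\lambda)^2\le\lambda(1-\lambda)(l_i^2-l^2)$.
\end{proof}

The usual approximation argument also recovers the known extension to the
completion (see \cite{Da}).

\begin{cor}
For all $B,C\in\bH$ and $0\le\lambda\le1$ there is a unique $P_\lambda\in\bH$
satisfying (\ref{interp}), and (\ref{npc}) holds for all $A\in\bH$. Thus $\bH$
is a $\mathrm{CAT}(0)$ space.
\end{cor}

\begin{proof}
Choose $B_j,C_j\in\cH$ converging to $B,C$, and let $Q_j$ be their
interpolation points with parameter $\lambda$. As $j,k\to\infty$, we have
$d(Q_k,B_j)\to\lambda\, d(B,C)$ and $d(Q_k,C_j)\to(1-\lambda)\,d(B,C)$.
Inequality (\ref{npc}) for the triple $Q_k,B_j,C_j$ then shows that
$d(Q_k,Q_j)\to0$. The limit $P_\lambda=\lim Q_j$ satisfies (\ref{npc}) for all
$A\in\bH$, and Step 2 above applies unchanged.
\end{proof}

\begin{rem}
The function $Y$ of Section 2.3 is the approximate Jacobi field of \cite{CC}.
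There it is a vector field along a curve in $\cH$, and its norm is
differentiated twice with the help of the curvature formula. Here it is only a
solution of a scalar elliptic equation, and the sign that \cite{CC} takes from
the curvature comes from the maximum principle.
\end{rem}

\begin{rem}
The exponent $2$ is not special in Section 2.3. Applying (a) and (b) to the
tangent lines of a smooth convex function $\chi$ gives Jensen's inequality
$\chi(Tf)\le T(\chi(f))$. By (c),
$\int_V\chi(Tf)\,d\mu_P\le\int_V\chi(f)\,d\mu_\varphi$. Letting $\chi$
approximate $|x|^p$, one obtains Theorem \ref{contr} for the $L^p$ norms and
their path distances, for every $1\le p<\infty$.
\end{rem}

\end{document}
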